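\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\hthree}{\mathbb{H}^3}

\begin{document}
\title{How Many Vertices of a Convex Polyhedron Can Lie on a Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I show that every simple convex polyhedron with $n$ vertices can be realized in a ball with at least $n^{\log_3 2}$ vertices on the boundary sphere, and that this is sharp up to a constant factor. This determines the inscribability exponent of Gr\"unbaum and Jucovi\v{c} for simple polyhedra. For arbitrary convex polyhedra I prove the lower bound $\sqrt n/4$.
\end{abstract}

\maketitle

\section{Introduction}

Steinitz \cite{St} found combinatorial types of convex polyhedra which cannot be inscribed in a sphere. To measure how badly inscription can fail, Gr\"unbaum and Jucovi\v{c} \cite{GJ} considered the largest number $s(P)$ of vertices which can lie on the unit sphere, over all convex polyhedra in the closed unit ball combinatorially equivalent to $P$. In the projective model of $\hthree$, this is the largest number of ideal vertices of a finite-volume hyperbolic polyhedron of the type of $P$. The \emph{inscribability exponent} of a family of polyhedra is
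\[
\liminf_{n(P)\to\infty}\frac{\log s(P)}{\log n(P)},
\]
where $n(P)$ is the number of vertices. Put $\alpha=\log_3 2=0.6309\ldots$

In this paper I determine the exponent of the simple polyhedra:

\begin{theorem}[\textbf{Simple polyhedra}]\label{simple}
Every simple polyhedron $P$ with $n$ vertices has $s(P)\ge n^\alpha$. For infinitely many $n$ there is one with $s(P)\le 5n^\alpha$.
\end{theorem}

I also show that no family has exponent zero:

\begin{theorem}[\textbf{All polyhedra}]\label{all}
Every convex polyhedron $P$ with $n$ vertices has $s(P)\ge 3+\sqrt n/4$.
\end{theorem}

The exponent of the family of all polyhedra therefore lies between $1/2$ and $\alpha$. Its exact value is not determined here.

The upper bound $\alpha$ for that family goes back to \cite{GJ}, and \v{S}evec \cite{Se} studied the failure of inscription in restricted families. The examples in Theorem \ref{simple} iterate Steinitz's obstruction in the same spirit. The contribution of this paper is the lower bounds; I know of no earlier lower bound by a positive power of $n$. The polyhedra with $s(P)=n$ were characterized by Rivin \cite{R96,HRS}, and the simple ones among them by Dillencourt and Smith \cite{DS95}; see \cite{PZ} for a survey. These characterizations concern only realizations with \emph{all} vertices on the sphere. The following result makes them applicable to our problem. Call a graph \emph{polyhedral} if it is simple, planar and 3-connected, and \emph{inscribable} if it is the graph of a convex ideal polyhedron.

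\begin{theorem}[\textbf{Ideal minors}]\label{minor}
If the graph of $P$ has an inscribable, non-bipartite minor with $k$ vertices, then $s(P)\ge k$.
\end{theorem}

\begin{proof}[Outline of the proofs]
The vertices of a non-bipartite ideal polyhedron can be moved off the sphere by independent small amounts. We approximate the resulting family by polyhedra of the type of $P$, and use Brouwer's theorem to select one which touches the sphere $k$ times from the inside. This is done in Section \ref{sec-deform}.

It remains to find large inscribable minors. For simple polyhedra we decompose the graph along its 3-edge cuts, and delete one edge from each bipartite piece (Section \ref{sec-simple}). For general polyhedra we describe a kind of path which produces an inscribable minor (Section \ref{sec-routes}). A length--width inequality then shows that a long path of this kind exists (Section \ref{sec-long}).
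\end{proof}

We write $\delta U$ for the set of edges leaving a vertex set $U$, and $t(F)$ for the sum of a function $t$ over an edge set $F$.

\section{Deformations of ideal polyhedra}\label{sec-deform}

A \emph{realization} of a polyhedral graph assigns vectors $p_v,n_f\in\mathbb R^3$ to its vertices and faces, so that
\begin{equation}\label{inc}
\langle p_v,n_f\rangle=1\quad\text{when } v\in f,
\end{equation}
and $\langle p_v,n_f\rangle<1$ otherwise. This is the same as a convex polyhedron of the given type with the origin in its interior. Call it \emph{regular} if the equations \eqref{inc} have independent differentials there.

\subsection{Moving the vertices off the sphere}

\begin{lemma}\label{radial}
Let $H$ be inscribable and not bipartite. For some $\epsilon>0$ there is a continuous family $Q_r$, $r\in[-\epsilon,\epsilon]^{V(H)}$, of regular realizations of $H$ with $|p_v|^2=1+r_v$.
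\end{lemma}

\begin{proof}
Let $H$ have $V$ vertices and $E$ edges. Take an ideal polyhedron with graph $H$, and move it by an isometry so that the origin is interior. The equations \eqref{inc} and $|p_v|^2=1$ are $2E+V$ equations in $3E+6$ unknowns. By the implicit function theorem, it suffices to show that the kernel $K$ of their differentials has dimension at most $E-V+6$.

An element of $K$ is determined by the velocities of the vertices along the sphere, and it keeps each face planar to first order. Choose a vertex $v_\infty$ and triangulate the faces, using diagonals from $v_\infty$ in the faces which contain it. The variation of the dihedral angles vanishes on the diagonals and has sum zero at every vertex. The $V$ vertex conditions are independent, since $H$ is connected and not bipartite. So the angle variations lie in a space of dimension $E-V$. It remains to show that an element of $K$ with no angle variation is an infinitesimal M\"obius transformation.

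Keep $v_\infty$ at infinity in the upper half-space model. The triangles not containing $v_\infty$ project to a triangulation of a Euclidean polygon. The interior dihedral angle over an edge is the sum of the Euclidean angles opposite to it, of which there is only one for a boundary edge \cite[Section 3]{R00}. For an angle $\beta$ of a triangle, let $l_\beta$ be the length of the opposite side. Grouping by edges, and then using the law of sines in each triangle, gives
\[
0=\sum_\beta\dot\beta\,\frac{\dot l_\beta}{l_\beta}=\sum_\beta\dot\beta^2\cot\beta .
\]
The contribution of one triangle is positive definite on $\dot\beta_1+\dot\beta_2+\dot\beta_3=0$: in the variables $\dot\beta_1,\dot\beta_2$ its matrix has positive diagonal and determinant $1$. (This is the concavity of volume used in \cite{R94}.) Hence every $\dot\beta$ vanishes, and the motion is an infinitesimal similarity.
\end{proof}

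\subsection{Adding edges}

The next lemma is a version, with parameters, of the bending of a face used by Barnette and Gr\"unbaum \cite{BG}.

\begin{lemma}\label{bend}
Let $G$ and $H$ be polyhedral graphs, with $H$ obtained from $G$ by deleting or contracting one edge. A continuous family of regular realizations of $H$, with compact parameter space, can be uniformly approximated by continuous families of regular realizations of $G$. Here each vertex of $G$ approximates its image in $H$.
\end{lemma}

\begin{proof}
Exchanging the $p_v$ with the $n_f$ exchanges deletion and contraction. So suppose that the new edge $uv$ divides a face $f$ into $f'$ and $f''$. Choose a vertex $w\ne u,v$ of $f'$, and put $\tau=\langle p_w,n_{f''}\rangle-1$. Setting $n_{f'}=n_{f''}=n_f$ turns a realization of $H$ into a solution of the equations \eqref{inc} for $G$, with $\tau=0$.

At this solution the equations and $\tau$ have independent differentials. Indeed, subtraction gives the three forms $\langle p,dn_{f'}-dn_{f''}\rangle$ for $p=p_u,p_v,p_w$. They are independent, and modulo them the remaining differentials are those of the equations for $H$.

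Thus the solution set is a manifold near our compact family, and $d\tau\neq0$ on it. Flow for a short time along a vector field which decreases $\tau$. The linear form $n_{f'}-n_{f''}$ now vanishes at $p_u,p_v$ and is positive at $p_w$. It is therefore positive at the other vertices of $f'$ and negative at the other vertices of $f''$. These are the new strict inequalities required of a realization of $G$. The old inequalities and regularity persist by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minor}]
Let $G$ be the graph of $P$, and $H$ the minor. If $H$ is a wheel, replace it by a largest wheel minor of $G$; all wheels are inscribable and non-bipartite. Seymour's splitter theorem (\cite{Sey}, \cite[Chapter 12]{Ox}) says that a simple 3-connected minor of $G$, which is either not a wheel or a largest wheel minor, can be reached from $G$ up to isomorphism by deleting or contracting one edge at a time, through simple 3-connected graphs. Let $\sigma:V(G)\to V(H)$ be the resulting surjection.

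Apply Lemma \ref{bend} repeatedly to the family of Lemma \ref{radial}. This gives a continuous family $P_r$ of realizations of $G$ for which the functions
\[
\phi_v(r)=\max_{\sigma(w)=v}|p_w|^2-1
\]
satisfy $|\phi_v(r)-r_v|\le\epsilon$. The map $r\mapsto r-\phi(r)$ sends the cube to itself, so it has a fixed point. There $\phi=0$. Hence $P_r$ lies in the ball, and every fibre of $\sigma$ contains a vertex on the sphere.
\end{proof}

\begin{remark}
The origin is interior to $P_r$. By polarity, our lower bounds also count faces tangent to a ball contained in a polyhedron with $n$ faces, with ``simple'' replaced by ``simplicial''.
\end{remark}

\section{Simple polyhedra}\label{sec-simple}

\subsection{The lower bound}

In this section graphs are cubic and polyhedral. A \emph{lump} is a vertex set $U$ with $|\delta U|=3$. It is \emph{trivial} if it or its complement is a single vertex. A lump is connected and has odd cardinality. Two lumps never cross: if all four of the regions they determine were non-empty, each would be a lump by submodularity of the cut function, contradicting parity. Contracting a lump preserves 3-edge-connectivity, and a 3-edge-connected cubic graph on at least four vertices is simple and 3-connected.

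A \emph{barrier} is a set $X$ of at least two vertices whose removal leaves at least $|X|$ components. Counting edges shows that $X$ is then independent, and that there are exactly $|X|$ components, all lumps. Contracting them gives a 3-connected bipartite graph. Call a graph \emph{good} if it has no barrier. A good graph is not bipartite, and we have:

\begin{theorem}[Dillencourt and Smith \cite{DS95}]\label{ds}
A good cubic polyhedral graph is inscribable.
\end{theorem}

\begin{lemma}\label{glue}
Let $U$ be a non-trivial lump of $G$, with complement $U'$. If $G/U$ and $G/U'$ are good, so is $G$.
\end{lemma}

\begin{proof}
Let $X$ be a barrier of $G$. If $X\subset U$, it is a barrier of $G/U'$, and similarly if $X\subset U'$. So $X$ meets both sides. Since lumps do not cross, each component of $G-X$ lies on one side. Suppose $k$ of them lie in $U$, and $j$ edges of $\delta U$ have an end in $X\cap U$. Then $3|X\cap U|-3k=j-(3-j)$, so $j$ is $0$ or $3$. Exchanging the sides if necessary, take $j=3$. Then $X\cap U$ has $k+1\ge3$ elements, and is a barrier of $G/U'$.
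\end{proof}

Let $N\ominus e$ denote the graph obtained from $N$ by deleting the edge $e$ and suppressing its two ends.

\begin{lemma}\label{node}
Suppose all lumps of $N$ are trivial. If $N$ is not bipartite, it is good. If $N$ is bipartite, then $N\ominus e$ is polyhedral and good for every edge $e$.
\end{lemma}

\begin{proof}
The components left by a barrier of $N$ are single vertices. This proves the first statement.

Let $N$ be bipartite, so that it has at least eight vertices. A cut of $N\ominus e$ with at most two edges would give a non-trivial cut of $N$ with at most three. So $N\ominus e$ is polyhedral. Suppose it has a barrier $X$. Since $X$ is independent, we can add each end of $e$ to a component containing one of its neighbours. If both ends go to the same component, that component is a non-trivial lump of $N$. So they go to different components $K_1,K_2$, and all other components are single vertices.

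The bipartite graph associated with $X$ stays connected when $K_1$ and $K_2$ are removed, and what remains is a subgraph of $N$. Hence $X$ lies in one colour class of $N$. Of the four edges leaving $K_1$ in $N$, three go to $X$. The numbers of black and white ends of these four edges in $K_1$ therefore differ by $2$ or $4$. But in a cubic bipartite graph this difference is divisible by $3$.
\end{proof}

We use an inequality familiar from the work of Chen and Yu \cite{CY} on long cycles:
\begin{equation}\label{three}
p^\alpha+q^\alpha\ge(p+q+t)^\alpha\qquad(p\ge q\ge t\ge0).
\end{equation}
It holds because $(p+2q)^\alpha-p^\alpha$ is non-increasing in $p$, and equals $q^\alpha$ at $p=q$.

\begin{lemma}\label{big}
Let $G$ have $n$ vertices, and let $r$ be one of them. Then $G$ contains a subdivision of a good graph, whose branch vertices are $r$ and at least $(n-1)^\alpha$ others.
\end{lemma}

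\begin{proof}
We use induction on $n$. Let $K_1,\dots,K_m$ be the maximal lumps properly contained in $V(G)-r$. They partition $V(G)-r$, because lumps do not cross. Contracting them gives a graph $N$ with only trivial lumps. Give the vertex $K_i$ the weight $|K_i|$.

If $N$ is not bipartite, put $N'=N$. If it is, it has a perfect matching, and so three disjoint edges avoiding $r$. Let $e$ be one of the three whose ends have the least total weight, and put $N'=N\ominus e$. In both cases $N'$ is good. By \eqref{three} and the subadditivity of $t^\alpha$,
\[
\sum_{K_i\in V(N')}|K_i|^\alpha\ge(n-1)^\alpha.
\]
For each surviving $K_i$ with $|K_i|>1$, contract the complement of $K_i$ in $G$ to a root and apply the inductive hypothesis. Substitute the resulting good graph, without its root, for the vertex $K_i$ of $N'$. By Lemma \ref{glue} the graph stays good. A subdivision of it lies in $G$, since each suppressed lump can be crossed by a path.
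\end{proof}

Lemma \ref{big} and Theorems \ref{ds} and \ref{minor} give $s(P)\ge1+(n-1)^\alpha\ge n^\alpha$. This is the first half of Theorem \ref{simple}.

\subsection{The upper bound}

Let $P$ be a simple polyhedron in the closed ball, and let $\theta$ denote its exterior dihedral angles in the hyperbolic metric. The link of a vertex $v$ is a spherical or Euclidean triangle. So $\theta(\delta v)\le2\pi$, with equality when $v$ is ideal.

\begin{lemma}\label{angles}
If a non-trivial lump $U$ and its complement both contain ideal vertices, then $\theta(\delta U)>2\pi$.
\end{lemma}

\begin{proof}
The three edges of $\delta U$ are the pairwise intersections of three faces. The planes of these faces meet at a point $o$ of projective space.

Suppose that $o$ is in the closed ball. Choose interior points $q_1,q_2,q_3$ of the three edges. The triangle $q_1q_2q_3$ cuts $P$ into two parts and separates $U$ from its complement. One part lies in the tetrahedron $oq_1q_2q_3$, which can meet the sphere only at $o$. So $o$ is a vertex of $P$, and all three edges end there. This contradicts the non-triviality of $U$.

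Hence $o$ is outside the closed ball. Its polar plane is orthogonal to the three planes. They cut out of it a hyperbolic triangle with exterior angles $\theta(e)$, $e\in\delta U$, and these have sum greater than $2\pi$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{simple}]
Let $T_0$ be a vertex with three loose edges. To get $T_{d+1}$, colour the cube black and white, remove one black vertex leaving its edges loose, and replace each other black vertex by a copy of $T_d$. Joining the loose edges of $T_d$ to a new vertex $r$ gives, for $d\ge1$, a cubic polyhedral graph with $n=3^{d+1}-1$ vertices. Fix a realization of it in the ball.

Consider a copy of $T_{j+1}$ with $j\ge1$. Its four white vertices separate the graph into four lumps: three copies of $T_j$, and the outside. These cannot all contain ideal vertices. Otherwise, by Lemma \ref{angles}, the twelve edges at the white vertices would have total angle greater than $8\pi$.

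Let $t_j$ be the largest number of ideal vertices in a copy of $T_j$ which has an ideal vertex outside it. Then $t_1\le7$ and $t_{j+1}\le2t_j+4$, so $t_j\le11\cdot2^{j-1}-4$. If $r$ is ideal, there are at most $1+t_d$ ideal vertices. If not, take a smallest copy $T_j$ containing all of them. Their number is at most $7$ if $j\le1$, and at most $4+3t_{j-1}$ otherwise. In every case it is at most $9\cdot2^d=\frac92(n+1)^\alpha\le5n^\alpha$.
\end{proof}

\section{Routes and inscribable minors}\label{sec-routes}

\begin{definition}[\textbf{Routes}]
Let $a,b$ be distinct vertices of a graph, and let $D$ be a set of other vertices. A \emph{route from $a$ to $b$ over $D$}, of \emph{length} $m$, consists of disjoint vertex sets
\[
Z_0\ni a,\quad Z_1,\ \dots,\ Z_m,\quad Z_{m+1}\ni b,\qquad C\supset D.
\]
Each $Z_i$ is connected, consecutive ones are adjacent, and each component of $C$ meets $D$. We require all the \emph{inner sets} $Z_1,\dots,Z_m$ to be \emph{lit}, where the lit sets are generated by two rules:
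\begin{enumerate}
\item An inner set adjacent to $C$ is lit.
\item An inner set $Z_j$ is lit if it is adjacent to some $Z_i$ such that either $i\le j-2$ and $Z_{i+1}$ is lit, or $i\ge j+2$ and $Z_{i-1}$ is lit.
\end{enumerate}
\end{definition}

The second rule resembles a P\'osa rotation \cite{Po}. Edges among the \emph{roots} $\{a,b\}\cup D$ play no part in a route of positive length. A route in a minor, in which the roots have been kept distinct, lifts to a route of the same length in the original graph.

We need Rivin's characterization of ideal polyhedra, with the angles measured in units of $\pi$.

\begin{theorem}[Rivin \cite{R96,HRS}]\label{rivin}
A polyhedral graph is inscribable if and only if its edges can be given weights in $(0,1)$ whose sum is $2$ at each vertex, and greater than $2$ on every other minimal edge cut.
\end{theorem}

The idea of building such weights from Hamiltonian cycles is due to Dillencourt and Smith \cite{DS96}.

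\begin{theorem}\label{route}
Let $abc$ be a triangle in a planar graph which has a route from $a$ to $b$ over $\{c\}$ of length $m\ge1$. Then the graph has an inscribable, non-bipartite minor with $m+3$ vertices.
\end{theorem}

\begin{proof}
Contract $Z_i$ to $z_i$ and $C$ to $h$, and discard unused vertices and repeated edges. The resulting graph $H$ contains the triangle $hz_0z_{m+1}$ and the Hamiltonian cycle $\Gamma=hz_0z_1\cdots z_{m+1}h$. By an \emph{interval} we mean a set $\{z_i,\dots,z_j\}$ with $i<j$.

I claim that there is a function $\xi$ on the edges with $\xi(\delta z_i)=0$ for all $i$, with $\xi(e)>0$ off $\Gamma$, and with $\xi(\delta I)>0$ for all intervals $I$. Suppose not. By linear programming duality there are numbers $\lambda_I\ge0$ and $\nu_e\ge0$, not all zero and with $\nu=0$ on $\Gamma$, and a real function $\psi$ on the vertices with $\psi(h)=0$, such that
\[
\psi(u)+\psi(v)=\nu_{uv}+\sum_{I:\,uv\in\delta I}\lambda_I
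\]
for every edge $uv$. Put
\[
\rho_i=\psi(z_i)-\sum_{I\ni z_i}\lambda_I,\qquad
\gamma_{ij}=\sum_{I\ni z_i,z_j}\lambda_I .
\]
An edge $hz_i$ gives $\rho_i\ge0$. An edge $z_iz_{i+1}$ gives $\rho_i+\rho_{i+1}=-2\gamma_{i,i+1}$. An edge $z_iz_j$ with $i\le j-2$ gives
\[
\rho_i+\rho_j\ge-2\gamma_{ij}\ge-2\gamma_{i,i+1}=\rho_i+\rho_{i+1}.
\]
So $\rho_j\ge\rho_{i+1}$, and likewise $\rho_i\ge\rho_{j-1}$. Following the two rules, we find that $\rho_i\ge0$ for every lit set. The same holds for the two ends, which are adjacent to $h$. Hence all the $\gamma_{i,i+1}$ and all the $\rho_i$ vanish. Then $\lambda=0$, $\psi=0$ and $\nu=0$. This contradiction proves the claim.

Write $\chi$ for indicator functions. For small $\epsilon>0$, the weights $t=\chi_\Gamma+\epsilon\xi$ are positive and have sum $2$ at each $z_i$. They also satisfy $t(\delta U)>2$ whenever $h\notin U$ and $|U|\ge2$, since $\Gamma$ has at least four edges in $\delta U$ unless $U$ is an interval. In particular $\eta=2/t(\delta h)$ lies in $(0,1)$. Let $\Gamma'$ be the cycle $z_0z_1\cdots z_{m+1}z_0$, and put $t'=\eta t+(1-\eta)\chi_{\Gamma'}$. These weights are positive, have sum $2$ at every vertex, and have sum greater than $2$ on every cut with at least two vertices on each side. Applying this to the two ends of an edge gives $t'<1$.

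Finally, $H$ is 3-connected. If two vertices separated non-empty sets $U_1,U_2$, then $4\le t'(\delta U_1)+t'(\delta U_2)\le4$. Equality would force $H$ to be a 4-cycle, whereas $H$ contains a triangle. So Theorem \ref{rivin} applies.
\end{proof}

\begin{lemma}[\textbf{Splicing}]\label{splice}
Let $R$ be a route from $a$ to $u$ over $D$, of length $m$, with sets $Z_i$ and $C$. Let $R'$ be a route from $u$ to $b$ over $D'\subset C\cup Z_0$, of length $m'$, which meets $R$ only in $u$ and $D'$. Assume that $D'\subset C$, or $m\ge1$, or $u$ is adjacent to $C$.

Then there is a route from $a$ to $b$ over $D$ of length at least $m+m'$. There is one of length $m+m'+1$ in each of the following cases: $u$ is adjacent to $C$; $u$ is adjacent to $Z_0$ and $m\ge1$; $u$ is adjacent to $b$ and $m'\ge1$.
\end{lemma}

\begin{proof}
Concatenate the two sequences, merging the two sets which contain $u$ into a set $J$. Let $C'$ be the set of $R'$ which contains $D'$. Add each component of $C'-D'$ to whichever of $C$ and $Z_0$ it is adjacent to, choosing one if it is adjacent to both.

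The inner sets of $R$ are still lit. An inner set of $R'$ which was adjacent to $C'$ is now adjacent to $C$ or to $Z_0$. The second alternative is needed only when $D'\not\subset C$. In that case the set following $Z_0$ is lit by hypothesis, and the second rule applies. So every inner set other than $J$ is lit.

In each of the three listed cases $J$ is lit as well. If $J$ is not lit, it is adjacent to no set of the route except its two neighbours in the sequence. It can then be merged into its predecessor without affecting the other sets.
\end{proof}

For a graph $G$ with three roots, let $\omega(G)$ be the largest $m\ge1$ such that any two of the roots are joined by a route over the third, of length at least $m$. Put $\omega(G)=0$ if there is no such $m$. We call $\omega(G)$ the \emph{width} of $G$.

\begin{lemma}\label{side}
Let $G$, with roots $x,x',y$, contain subgraphs $G_1$ with roots $x,u,y$ and $G_2$ with roots $u,x',y$, whose only common vertices are $u$ and $y$. Suppose $u$ is connected to $x$ in $G_1-y$, and to $x'$ in $G_2-y$. Then
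\[
\omega(G)\ge\omega(G_1)+\omega(G_2).
\]
The inequality is strict if $u$ is adjacent to $y$. It is also strict if both $\omega(G_i)$ are positive and $u$ is adjacent to $x$ or $x'$.
\end{lemma}

\begin{proof}
Each $G_i$ is a rooted minor of $G$. So we may assume that $uy$ is an edge, or that both widths are positive. For a route over $y$, splice routes from $x$ to $u$ and from $u$ to $x'$, using a path as a route of length zero where needed.

For a route over $x'$, start with a route in $G_2$ from $y$ to $u$ over $x'$. If $\omega(G_2)=0$, use the edge $yu$, and let $C$ be a path from $x'$ to a neighbour of $u$. Continue with a route in $G_1$ from $u$ to $x$ over $y$. Routes over $x$ are symmetric. In every case Lemma \ref{splice} gives the stated length.
\end{proof}

\section{Every polyhedron has a long route}\label{sec-long}

We use three standard facts about 3-connected graphs, due to Tutte; see \cite{Di}. In a polyhedral graph, the face boundaries are exactly the induced non-separating cycles. If $G/e$ is 3-connected and both ends of $e$ have at least three neighbours, then $G$ is 3-connected. Every 3-connected graph on at least five vertices has an edge whose contraction is 3-connected. Repeated edges are always discarded after a contraction.

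\begin{definition}[\textbf{Patches}]
A \emph{patch} is a polyhedral graph whose outer face is a triangle. The vertices $x,x',y$ of this triangle are its \emph{corners}, and they serve as roots. Its \emph{weight} is
\[
\mu(G)=|E(G)|-|V(G)|.
\]
Let $\Omega$ be the boundary of the inner face at the edge $xx'$. The path from $x$ to $x'$ obtained by deleting that edge from $\Omega$ is the \emph{wall}. It does not contain $y$. For a vertex $v$ of the wall, let $\ell(G,v)$ be the greatest length of a route from $v$ to $y$ over $\{x,x'\}-v$. The patch is \emph{pinched} if some set $\{x,x',z\}$ separates it.
\end{definition}

If a closed curve meets a patch in just three vertices, the part which it encloses becomes a patch, or a bare triangle, when those three vertices are joined. The added edges do not affect routes of positive length. The weight of this part is the number of edges incident to its inner vertices, minus the number of its inner vertices. For a bare triangle we put $\mu=\omega=\ell=0$.

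Every patch has $\omega\ge1$, and $\ell\ge1$ at a corner. Indeed, removing one corner leaves a 2-connected graph, in which the other two corners are joined by a path through an inner neighbour of the first.

\begin{theorem}[\textbf{Length and width}]\label{lw}
For every patch $G$ and every vertex $v$ of its wall,
\[
\mu(G)\le4\,\ell(G,v)\,\omega(G)+\kappa
\]
with $\kappa=2$. If $G$ is not pinched and its wall has at least two interior vertices, we may take $\kappa=1$. If $v$ is a corner, we may take $\kappa=0$.
\end{theorem}

\begin{proof}
We use induction on the number of edges. For a given patch we treat the interior vertices of the wall before the corners. Write $\ell=\ell(G,v)$ and $\omega=\omega(G)$. Call an interior vertex of the wall a \emph{seam} if it is adjacent to $y$, or lies on a face which contains $y$ but neither $x$ nor $x'$.

\medskip\noindent\textbf{Case 1: there is a seam $u$.}
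Cutting from $u$ to $y$ gives $G_1$, with corners $x,u,y$, and $G_2$, with corners $u,x',y$. Neither is a bare triangle unless $uy$ is an edge. Let $d$ be the number of corners of $G$ adjacent to $u$. By counting and by Lemma \ref{side},
\[
\mu(G)=\mu(G_1)+\mu(G_2)+d-1,\qquad
\omega\ge\omega(G_1)+\omega(G_2)+\min(d,1).
\]
We may assume that $v$ lies between $x$ and $u$, ends included. Contracting parts of the wall shows that $\ell\ge\ell(G_1,v)$ and $\ell\ge\ell(G_2,u)$.

If $G=K_4$ and $v=u$, then $\mu(G)=2$, as required. Otherwise $\ell\ge1$. To see this when $v\neq u$, note that either $G_2$ is a patch or $u$ is adjacent to both $x'$ and $y$. When $v=u$, one of the $G_i$ is a patch with corner $v$.

If $v$ is $x$ or $u$, induction gives
\[
\mu(G)\le4\ell\,(\omega(G_1)+\omega(G_2))+d-1\le4\ell\omega .
\]
For any other $v$ it gives $\mu(G)\le4\ell\,(\omega(G_1)+\omega(G_2))+d+1\le4\ell\omega+1$.

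\medskip\noindent\textbf{Case 2: $G$ is pinched at $\{x,x',z\}$.}
Here $z\notin\Omega$, and the cut separates $y$ from the interior of the wall. Let $F$ be the patch on the side of the wall, with $z$ in the role of $y$. Let $G'$ be obtained by contracting the inner vertices of $F$ into $z$. It is a patch with wall $x,z,x'$. Both $F$ and $G'$ have width at most $\omega$. If $z$ has $d$ neighbours among $x,x'$ in $G$, then
\[
\mu(G)=\mu(F)+\mu(G')-2+d,\qquad
\ell\ge\ell(F,v)+\ell(G',z)+\min(d,1),
\]
the second by Lemma \ref{splice}. Induction gives the claim with $\kappa=2$, and with $\kappa=0$ if $v$ is a corner.

\medskip
From now on $G$ has no seam and is not pinched. The graph $G-\Omega$ is connected. The vertex $y$ is not a cut vertex of it, since the faces between consecutive inner neighbours of $y$ avoid $\Omega$. Let $B$ be the block of $G-\Omega$ containing $y$. If $B$ were a single edge $yz$, then $G$ would be pinched at $z$. So $B$ is 2-connected.

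For $z\in B-y$, let $N_z$ consist of $z$ and the vertices which $z$ separates from $y$ in $G-\Omega$. Call $z$ \emph{active} if $N_z$ has at least two neighbours on the wall. If $z$ is not active, then $N_z=\{z\}$ by 3-connectivity. Contracting every $N_z$ to $z$, and $\Omega$ to one vertex, gives a 3-connected graph $H$. Indeed, $B$ is 2-connected, and two vertices of $B$ which separated $H$ would separate $G$.

\medskip\noindent\textbf{Case 3: some vertex is active.}
For active $z$, let $I_z$ be the shortest subpath of the wall containing all the wall neighbours of $N_z$. A path through $N_z$ joins the ends of $I_z$, and together with $I_z$ it bounds a disc. The connected set $G-\Omega-N_z$ contains $y$, so it lies outside this disc. Consequently the paths $I_z$ are edge-disjoint, and interior vertices of $I_z$ have neighbours only in $I_z\cup N_z$.

Thus $I_z\cup N_z$ defines a patch or bare triangle $F_z$. Its corners are the ends of $I_z$, and $z$ in the role of $y$. Let $A$ be the set of $z$ for which $F_z$ is a patch, and let $t$ be the number of bare triangles. Let $d_z$ be the number of ends of $I_z$ adjacent to $z$ in $G$. Put $j_z=1$ if $I_z$ has an interior vertex, in which case it is the wall of $F_z$, and put $j_z=0$ otherwise.

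\emph{The width.} Let $q$ be the number of interior vertices of the wall which have a neighbour in $B$ and are not interior to any $I_z$. Every bare triangle contains such a vertex, so $t\le2q$. Contract $B$ to $y$, and apply Lemma \ref{side} repeatedly along the wall. This gives
\begin{equation}\label{width}
\omega\ge q+\sum_{z\in A}\omega(F_z).
\end{equation}
Moreover
\begin{equation}\label{slack}
q\ge1\quad\text{or}\quad|A|\ge2 .
\end{equation}
Otherwise every edge from the interior of the wall to $G-\Omega$ would go to a single $N_z$, and $G$ would be pinched at $z$.

\emph{The length.} Let $v_z$ be the vertex of $I_z$ nearest to $v$ along the wall, and put
\[
g_z=\ell(F_z,v_z)+\min(d_z,1).
\]
Then $g_z\ge1$. This is clear unless $d_z=0$ and $v$ is interior to $I_z$. In that case $F_z$ has at least two inner vertices, so $\mu(F_z)\ge3$, and $\ell(F_z,v)\ge1$ by induction.

Choose an active vertex $w$ for which $g=g_w$ is largest. Contract each $N_z$ to $z$. Choose an edge of $I_w$, and contract the two parts of the wall on either side of it into $x$ and $x'$. In the resulting graph $G'$, both $x$ and $x'$ are adjacent to $w$ and to $y$, and $G'/xx'=H$. So $G'$ is a patch with wall $x,w,x'$, and $\omega(G')\le\omega$. Counting edges gives
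\begin{equation}\label{count}
\mu(G)=\mu(G')+t+\sum_{z\in A}\bigl(\mu(F_z)+d_z-1-j_z\bigr).
\end{equation}

Take a longest route in $F_w$ from $v_w$ to $w$; in a bare triangle, take the edge $v_ww$. Add the part of the wall from $v$ to $v_w$ to its first set $Z_0$, and add the remaining wall vertices outside $I_w$ to $C$. This is a route in $G$ from $v$ to $w$ over $\{x,x'\}-v$. Next take a longest route in $G'$ from $w$ to $y$ over $\{x,x'\}$. Lift it to $G$ by replacing each $z\in B-\{w,y\}$ by $N_z$. It becomes a route over the set of wall vertices not interior to $I_w$, all of which lie in $C\cup Z_0$. Lemma \ref{splice} applies, and yields
\begin{equation}\label{length}
\ell\ge g+\ell(G',w).
\end{equation}

\emph{The weight.} Let $k$ be the number of $z\in A$ for which $v_z$ is a corner of $F_z$. For such $z$, induction gives $\mu(F_z)+d_z\le4g\,\omega(F_z)$. The corresponding summand in \eqref{count} is therefore at most $4g\,\omega(F_z)-1$. There is at most one other $z\in A$. It has $j_z=1$, so its summand is at most $4g\,\omega(F_z)$. Also $t\le4gq-2q$, and $\mu(G')\le4\ell(G',w)\,\omega+2$. Using \eqref{width} and \eqref{length}, we obtain
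\[
\mu(G)\le4\ell\omega+2-k-2q .
\]
By \eqref{slack}, $k+2q\ge1$. If $v$ is a corner of $G$, then $k=|A|$, and $k+2q\ge2$. This completes Case 3.

\medskip\noindent\textbf{Case 4: no vertex is active, and the wall has an interior vertex $u\ne v$.}
Here $G-\Omega=B$. Contract the part of the wall before $u$ into $x$, and the part after $u$ into $x'$. No repeated edges arise, so the resulting graph $G'$ has $\mu(G')=\mu(G)$.

The graph $G'$ is 3-connected. This is clear if $G'=G$. Otherwise any two of $x,u,x'$ together have at least two neighbours in $B$, and each has at least one. The claim then follows from the 2-connectivity of $B$ and the 3-connectivity of $H$.

Take the route of length zero from $v$ to $u$ along the wall, with last set $\{u\}$ and with the rest of the wall as $C$. Since $u$ is adjacent to $C$, Lemma \ref{splice} gives $\ell\ge1+\ell(G',u)$. The inductive hypothesis applies to $(G',u)$, because $G'=G$ only when $v$ is a corner. Hence $\mu(G)\le4(\ell-1)\omega+2\le4\ell\omega$.

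\medskip\noindent\textbf{Case 5: the wall is $x,v,x'$.}
Since there is no seam, $G\neq K_4$. So one of $x,x'$, say $x'$, has an inner neighbour other than $v$. The graph $G/xx'$ is 3-connected, because $G$ is not pinched. Therefore $G'=G-vx'$ is again a patch. It is not pinched, and its wall contains $v$ and at least one other interior vertex. The inductive hypothesis with $\kappa=1$ gives $\mu(G)=\mu(G')+1\le4\ell\omega+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
The graph of $P$ has $|E|-|V|\ge n/2$. As long as it has no triangle, contract an edge so as to preserve 3-connectivity. This does not change $|E|-|V|$, and eventually a triangle appears. Either the triangle is a face, or it divides the graph into two patches whose weights add up to $|E|-|V|$. So the graph of $P$ has a minor $G$ which is a patch with $\mu(G)\ge n/4$.

Label the corners so that $\ell(G,x)=\omega(G)$. Theorem \ref{lw} gives $4\omega(G)^2\ge n/4$. By Theorems \ref{route} and \ref{minor}, $s(P)\ge\omega(G)+3\ge\sqrt n/4+3$.
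\end{proof}

\section{Directions for further research}

The main question left open is whether $s(P)\ge cn^\alpha$ for all polyhedra. I expect that this is so. The corresponding statement for the length of a longest cycle is the theorem of Chen and Yu \cite{CY}. The proof of Theorem \ref{lw} either uses one patch along a wall and continues, or uses all of them and stops. A better exponent seems to require routes which use several and then continue.

It would also be useful to know exactly which \emph{sets} of vertices of $P$ can be ideal at the same time. Theorem \ref{rivin} answers this for the set of all vertices, and one may ask whether a system of linear inequalities answers it in general.

\begin{thebibliography}{99}

\bibitem{BG} D.~Barnette and B.~Gr\"unbaum, \emph{On Steinitz's theorem concerning convex 3-polytopes and on some properties of planar graphs}, Lecture Notes in Math. 110, Springer, 1969, 27--40.

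\bibitem{CY} G.~Chen and X.~Yu, \emph{Long cycles in 3-connected graphs}, J. Combin. Theory Ser. B 86 (2002), 80--99.

\bibitem{Di} R.~Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{DS95} M.~B.~Dillencourt and W.~D.~Smith, \emph{A linear-time algorithm for testing the inscribability of trivalent polyhedra}, Internat. J. Comput. Geom. Appl. 5 (1995), 21--36.

\bibitem{DS96} M.~B.~Dillencourt and W.~D.~Smith, \emph{Graph-theoretical conditions for inscribability and Delaunay realizability}, Discrete Math. 161 (1996), 63--77.

\bibitem{GJ} B.~Gr\"unbaum and E.~Jucovi\v{c}, \emph{On non-inscribable polytopes}, Czechoslovak Math. J. 24 (1974), 424--429.

\bibitem{HRS} C.~D.~Hodgson, I.~Rivin and W.~D.~Smith, \emph{A characterization of convex hyperbolic polyhedra and of convex polyhedra inscribed in the sphere}, Bull. Amer. Math. Soc. 27 (1992), 246--251.

\bibitem{Ox} J.~Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.

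\bibitem{PZ} A.~Padrol and G.~M.~Ziegler, \emph{Six topics on inscribable polytopes}, arXiv:1511.03458.

\bibitem{Po} L.~P\'osa, \emph{Hamiltonian circuits in random graphs}, Discrete Math. 14 (1976), 359--364.

\bibitem{R94} I.~Rivin, \emph{Euclidean structures on simplicial surfaces and hyperbolic volume}, Ann. of Math. 139 (1994), 553--580.

\bibitem{R96} I.~Rivin, \emph{A characterization of ideal polyhedra in hyperbolic 3-space}, Ann. of Math. 143 (1996), 51--70.

\bibitem{R00} I.~Rivin, \emph{Intrinsic geometry of convex ideal polyhedra in hyperbolic 3-space}, arXiv:math/0005234.

\bibitem{Se} S.~\v{S}evec, \emph{On the noninscribability of some families of polyhedra} (Russian), Math. Slovaca 32 (1982), 23--34.

\bibitem{Sey} P.~D.~Seymour, \emph{Decomposition of regular matroids}, J. Combin. Theory Ser. B 28 (1980), 305--359.

\bibitem{St} E.~Steinitz, \emph{\"Uber isoperimetrische Probleme bei konvexen Polyedern}, J. Reine Angew. Math. 159 (1928), 133--143.

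\end{thebibliography}

\end{document}
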